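\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\vspace{2mm}\noindent{\sl proof.} }
\newcommand{\eop}{\hfill$\square$\vspace{2mm}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1} }
\newcommand{\step}[1]{\vspace{2mm}\noindent\emph{#1}\vspace{1mm}\par}

\title{Large Lie Algebras in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper is about Lie algebras
$$L=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$$
with few relators. For groups, the basic fact about such presentations is the theorem of Baumslag and Pride \cite{BP}: if $n-m\geq 2$, then a subgroup of finite index maps onto a non-abelian free group. It follows \cite{Ne} that every countable group embeds in a quotient. For Lie algebras these two properties take the following form.

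\head{Definition.} A Lie algebra is \emph{large} if some ideal of finite codimension maps onto a non-abelian free Lie algebra. It is \emph{SQ-universal} if every Lie algebra of at most countable dimension embeds in one of its quotients.

\vspace{3mm}
Bahturin and Olshanskii \cite{BO} proved the Baumslag--Pride theorem for restricted Lie algebras over a perfect field of characteristic $p$. Their ideals have cyclic restricted quotients of large dimension, and so depend on $p$-th powers. In characteristic zero there are no such powers, and there is no Schreier formula, since a proper ideal of finite codimension in a non-abelian free Lie algebra is not finitely generated. To our knowledge it has remained open whether $n-m\geq 2$ then forces $L$ to be large. We show that it does. Over any field of characteristic zero, and for arbitrary relators, the condition $n-m\geq2$ implies that
\begin{enumerate}
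\item[$\bullet$] every sufficiently deep term of the lower central series of $L$ retracts onto a free subalgebra of infinite rank; in particular, $L$ is large (Theorem \ref{t2});
\item[$\bullet$] $L$ is SQ-universal (Theorem \ref{t3});
\item[$\bullet$] for any $g,h\in L$, the quotient of $L$ by the relator $(\ad g)^lh$ is still large and SQ-universal when $l$ is sufficiently large (Theorem \ref{t4}).
\end{enumerate}
The bound $n-m\geq2$ is sharp. In all three statements, however, $m$ may be replaced by the maximal rank of the Fox matrix of the presentation over the nilpotent quotients of $L$ (\S1).

The proof treats the relators as differential equations. A nilpotent quotient $\q$ of $L$ acts by vector fields on a power series ring $k[[t,y]]$. For any Lie algebra $M$, a lift of $L\to\q$ to a homomorphism
$$L\longrightarrow \q\ltimes M[[t,y]]$$
is a solution of $m$ non-linear equations in $n$ unknown series. Evaluation at the origin then maps the kernel of $L\to\q$ to $M$. In \S2 we solve a maximal independent subset of these equations by series that vanish to high order along $t=0$. The iteration converges $t$-adically, so $M$ may be an ordinary free Lie algebra and need not be completed. The main difficulty is that the equations may be dependent. In \S3 we show that the remaining ones hold automatically when the Fox matrix has maximal rank over $\q$ (Theorem \ref{t1}). The applications are in \S4 and \S5.

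Several ingredients have antecedents. The Lie algebras $\q\ltimes M[[t,y]]$ are the wreath products of Petrogradsky, Razmyslov and Shishkin \cite{PRS}. Selecting generators by the rank of a Fox matrix over a skew field is the method behind the generalized Freiheitssatz of Romanovskii \cite{Ro} and Wilson \cite{Wi}; for Lie algebras see Kharlampovich \cite{Kh}. Those results provide free subobjects, whereas largeness requires free quotients. Power series solutions of differential equations were used by Makar-Limanov and Umirbaev \cite{MU} to prove a Freiheitssatz for Poisson algebras. Finally, Theorem \ref{t4} is modelled on the results of St\"ohr \cite{St}, Lackenby \cite{La} and Olshanskii--Osin \cite{OO} on adding powers as relators, and on their counterpart in \cite{BO}.

\vspace{4mm}\noindent{\bf Conventions}
\begin{enumerate}
\item[$\bullet$] The ground field $k$ has characteristic zero. Lie algebras are ungraded, and the lower central series is denoted by $L=L^1\supset L^2\supset\cdots$. We write $M[\epsilon]=M\otimes k[\epsilon]/(\epsilon^2)$.
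\item[$\bullet$] A \emph{nilpotent quotient} of a finitely generated Lie algebra $L$ is a surjection $L\to\q$ onto a nilpotent, and hence finite dimensional, Lie algebra. We say that $\p$ \emph{dominates} $\q$ if $L\to\q$ factors through $L\to\p$.
\item[$\bullet$] For finite dimensional $\q$ the enveloping algebra $U\q$ is a left and right noetherian domain. Its skew field of fractions is denoted by $D_\q$. The \emph{degree} of an element of $U\q$ refers to the Poincar\'e--Birkhoff--Witt filtration.
\item[$\bullet$] Matrices act from the left on columns. The \emph{rank} of a matrix over a skew field is the size of a largest invertible submatrix. It is also the dimension of the right span of the columns, and of the left span of the rows. Rank over $D_\q$ is denoted by $\rk_\q$.
\end{enumerate}

\section{The Fox matrix}

\emph{Throughout, $F$ is the free Lie algebra on $x_1,\dots,x_n$, and $L$ is its quotient by the ideal generated by $r_1,\dots,r_m$.}

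\vspace{2mm}
Each $w\in F$ can be written uniquely in $UF$ as $w=\sum_i \frac{\partial w}{\partial x_i}\,x_i$. A derivation $\delta$ from $F$ to a left $F$-module may be prescribed arbitrarily on the generators, and then
\begin{equation}\label{e1}
\delta w=\sum_i\frac{\partial w}{\partial x_i}\,\delta x_i .
\end{equation}
The \emph{Fox matrix} is the $m\times n$ matrix $J=(\partial r_j/\partial x_i)$. We use the same letter for its image over $U\q$, for any nilpotent quotient $\q$ of $L$. If $\bar x_i$ is the image of $x_i$ in $\q$, then
\begin{equation}\label{e2}
\sum_i J_{ji}\,\bar x_i=0,\qquad 1\leq j\leq m .
\end{equation}

\subsection{Lifting from a nilpotent quotient}

The next Lemma is a form of McConnell's localization theorem \cite{Mc}. We include a short proof.

\begin{lem}\label{l11}
Let $\pi:\p\to\q$ be a surjection of finite dimensional nilpotent Lie algebras. Let $X$ be a finitely generated right $U\p$-module with $X\otimes_{U\p}D_\q=0$. Then each $\omega\in X$ is annihilated by some $u\in U\p$ with $\pi(u)\neq0$.
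\end{lem}

\pf We use induction on $\dim\ker\pi$. If $\pi$ is an isomorphism, the hypothesis says that $X$ is a torsion module. Otherwise $\ker\pi$ contains a non-zero element $\zeta$ that is central in $\p$, and the Lemma holds for the $U(\p/k\zeta)$-module $X/X\zeta$. Since $U\q$ is a domain, repeated application gives, for each $l$, an element $u$ with $\pi(u)\neq 0$ and $\omega u\in X\zeta^l$.

The submodules $X_l=\{\eta\in X\mid \eta\zeta^l\in\omega\, U\p\}$ increase with $l$, and so $X_l=X_{l+1}$ for some $l$. Choose $u$ with $\pi(u)\neq0$ and $\omega u=\eta\zeta^{l+1}$. Then $\eta\in X_{l+1}=X_l$, say $\eta\zeta^l=\omega u'$. Thus $\omega(u-u'\zeta)=0$, and $\pi(u-u'\zeta)=\pi(u)\neq0$. \eop

\begin{Prop}\label{p11}
With $\pi$ as above, let $A$ be a square matrix over $U\p$ such that $\pi(A)$ is invertible over $D_\q$.
\begin{enumerate}
\item[(i)] If $B$ is a matrix over $U\p$ with the same number of rows, then there are a matrix $C$ over $U\p$ and an element $u\in U\p$ with $AC+Bu=0$ and $\pi(u)\neq0$.
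\item[(ii)] $A$ is invertible over $D_\p$.
\end{enumerate}
\end{Prop}

\pf Let $X_0$ be the cokernel of $A$, a right $U\p$-module. Then $X_0\otimes_{U\p}D_\q=0$. The columns of $B$ define a single element in a finite direct sum of copies of $X_0$, and Lemma \ref{l11} applied to this element gives (i). For (ii) take $B$ to be the identity. \eop

\subsection{Stable quotients}

By Proposition \ref{p11}(ii), if $\p$ dominates $\q$ then $\rk_\p\geq\rk_\q$ for every matrix over $UF$. Moreover, each nilpotent quotient of $L$ is dominated by some $L/L^c$.

\head{Definition.} Let $\rho$ be the maximum of $\rk_\q J$ over all nilpotent quotients $\q$ of $L$. We call $\q$ \emph{stable} if $\rk_\q J=\rho$, and we set
$$\kappa(L)=n-\rho .$$

\noindent{\bf Remarks.} 1. $L/L^c$ is stable for all sufficiently large $c$.

2. By (\ref{e1}), $n-\rk_\q J$ is the dimension of the space of derivations $L\to D_\q$. Thus $\kappa(L)$ and stability do not depend on the finite presentation. Clearly $\kappa(L)\geq n-m$.

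3. Taking $\q=0$ shows that $\dim L/L^2\geq\kappa(L)$.

\vspace{3mm}
Now suppose that $\q$ is stable and non-zero. Some generator has non-zero image in $\q$, and we number it $x_n$. By (\ref{e2}) the last column of $J$ then lies in the right $D_\q$-span of the others. In particular $\rho<n$, and we may number the remaining generators and the relators so that
\begin{equation}\label{e3}
\bar x_n\neq0,\qquad J=\begin{pmatrix}A&B\\A'&B'\end{pmatrix},\qquad A \mbox{ is $\rho\times\rho$ and invertible over } D_\q .
\end{equation}

\begin{Prop}\label{p12}
Suppose $\q$ is stable and (\ref{e3}) holds. Let $\p$ be a nilpotent quotient of $L$ that dominates $\q$ via $\pi:\p\to\q$. Then there are a matrix $C$ over $U\p$ and an element $u\in U\p$ such that
$$J\begin{pmatrix}C\\ uI\end{pmatrix}=0\quad\mbox{over } U\p,\qquad\mbox{and}\quad \pi(u)\neq0 .$$
\end{Prop}

\pf Proposition \ref{p11} shows that $A$ is invertible over $D_\p$, and provides $C$ and $u$ with $AC+Bu=0$. Since $\rk_\p J\leq\rho$, the last $m-\rho$ rows of $J$ are left $D_\p$-linear combinations of the first $\rho$. Therefore $A'C+B'u=0$ as well. \eop

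\section{Formal solutions}

\emph{In \S2 and \S3 we fix a non-zero stable quotient $\q$ and a numbering that satisfies (\ref{e3}).}

\vspace{2mm}
Clearing denominators in $A^{-1}$ on the right and on the left gives matrices $A^{+},A^{-}$ over $U\q$, and non-zero elements $\alpha,\alpha'\in U\q$, with
$$AA^+=\alpha I\qquad\mbox{and}\qquad A^-A=\alpha' I .$$
(If $\rho=0$ we set $\alpha=\alpha'=1$.)

\subsection{The action of $\q$ on power series}

Choose a basis $\xi_1,\dots,\xi_s$ of $\q$ such that $\xi_1=\bar x_n$ and each $\q^c$ is spanned by some of the $\xi_i$. The \emph{weight} of $\xi_i$ is the largest $c$ with $\xi_i\in\q^c$. With the product dual to the diagonal of $U\q$, the map
$$f\longmapsto\sum_\gamma f\bigl(\xi_s^{\gamma_s}\cdots\xi_1^{\gamma_1}\bigr)\,\frac{t_1^{\gamma_1}\cdots t_s^{\gamma_s}}{\gamma_1!\cdots\gamma_s!}$$
identifies $\mathrm{Hom}(U\q,k)$ with the algebra $\cO=k[[t_1,\dots,t_s]]$. The formula $(\xi f)(u)=f(u\xi)$ defines a left action of $\q$ on $\cO$ by derivations.

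Give $t_i$ the weight of $\xi_i$. Let $\cP\subset\cO$ be the ring of polynomials, and let $\cP_d$ be the span of the monomials of weight $\leq d$. The action has the following properties.
\begin{enumerate}
\item[(a)] $\xi_i$ acts as a vector field whose value at the origin is $\partial/\partial t_i$, and $\xi_1$ acts as $\partial/\partial t_1$.
\item[(b)] A non-zero element of $U\q$ of degree $d$ acts as a differential operator of order $d$. The principal symbol of this operator at the origin is the leading term of the element, regarded as a form of degree $d$ on $\mathrm{Hom}(\q,k)$.
\item[(c)] $\q\cdot\cP_d\subset\cP_{d-1}$.
\end{enumerate}
Indeed (a) is read off from the definitions, and (b) follows from (a). For (c), observe that rewriting a product of basis elements in terms of ordered monomials never lowers the weight.

Since $k$ is infinite, there is a linear form $\theta$ on $\q$ with $\theta(\xi_1)=1$ at which the leading terms of $\alpha$ and $\alpha'$ do not vanish. From now on we use the coordinates
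$$t=\sum_i\theta(\xi_i)\,t_i,\qquad y=(t_2,\dots,t_s).$$
Thus $\cO=k[[t,y]]$, $\cP=k[t,y]$, and \emph{$\bar x_n$ acts as $\partial/\partial t$.}

Let $\cD$ be the ring of differential operators in $y$ with coefficients in $k[[y]]$. It is a domain, because its ring of symbols is a domain. A differential operator $T$ on $\cO$ has an expansion
\begin{equation}\label{e4}
T(t^lg)=\sum_{j\geq j_1}t^{l+j}\,T_j(l)\,g,\qquad l\geq0,\quad g\in k[[y]],
\end{equation}
with $T_j\in\cD[\lambda]$. We then say that $T$ has \emph{gain} $\geq j_1$. An operator of order $\leq d$ with coefficients in $t^\mu\cO$ has gain $\geq\mu-d$. If $\alpha$ has degree $d$, then by (b) and the choice of $\theta$ its expansion begins with
\begin{equation}\label{e5}
\alpha_{-d}(\lambda)=\lambda(\lambda-1)\cdots(\lambda-d+1)\cdot(\mbox{a unit of }k[[y]]),
\end{equation}
and similarly for $\alpha'$.

Now let $M$ be any Lie algebra. Differential operators on $\cO$ act on the Lie algebra $M[[t,y]]$ of formal series with coefficients in $M$, and vector fields act by derivations. Write $\cF^\mu=t^\mu M[[t,y]]$.

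\begin{lem}\label{l21}
If $\alpha$ has degree $d$, then $\alpha:\cF^{\mu+d}\to\cF^\mu$ is bijective for each $\mu\geq0$. The same is true for $\alpha'$.
\end{lem}

\pf By (\ref{e5}), $\alpha$ induces bijections $\cF^l/\cF^{l+1}\to\cF^{l-d}/\cF^{l-d+1}$ for all $l\geq d$, and $M[[t,y]]$ is complete for this filtration. \eop

\noindent We denote by $\alpha^{-1}$ the inverse of $\alpha:\cF^d\to\cF^0$.

\subsection{The first $\rho$ relators}

Each $f=(f_1,\dots,f_n)\in M[[t,y]]^n$ determines a homomorphism
$$\varphi_f:F\to\q\ltimes M[[t,y]],\qquad x_i\mapsto\bar x_i+f_i .$$
The elements $\varphi_f(r_j)$ lie in $M[[t,y]]$. By (\ref{e1}) they form the column
$$Jf+R(f),$$
where $R$ collects the terms that are not linear in $f$.

Fix an integer $e\geq1$ that bounds the lengths of the Lie monomials in the relators, the degrees of $\alpha$, $\alpha'$ and the entries of $A^+$, and the nilpotency class of $\q$. The entries of $J$ then have degree $\leq e$. By the Leibniz rule, each component of $R(f)$ is a fixed linear combination of iterated brackets of expressions
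\begin{equation}\label{e6}
u_1f_{i_1},\dots,u_lf_{i_l},\qquad l\geq2,\quad u_j\in U\q,\quad \textstyle\sum_j\deg u_j\leq e .
\end{equation}
Set
$$\nu=2e+1\qquad\mbox{and}\qquad N=4e+1 .$$

\noindent{\bf Definition.} A \emph{datum} in $M$ is an element $z=(z_{\rho+1},\dots,z_n)\in(\cF^N)^{n-\rho}$.

\begin{Prop}\label{p21}
For each datum $z$ there is a unique $f'\in(\cF^\nu)^\rho$ such that $f=(f',z)$ satisfies
$$\varphi_f(r_j)=0,\qquad 1\leq j\leq\rho .$$
\end{Prop}

\pf Put $G=A^+\circ\alpha^{-1}$. Then $AG=\mathrm{id}$, and $G$ maps $(\cF^\mu)^\rho$ into $(\cF^{\mu-e})^\rho$ for $\mu\geq e$. Moreover $A$ is injective on $(\cF^e)^\rho$, by Lemma \ref{l21} and the equation $A^-A=\alpha'I$.

Let $R'$ denote the first $\rho$ components of $R$. If $f'\in(\cF^\nu)^\rho$, then $Bz+R'(f',z)$ has components in $\cF^{3e+1}$, so its image under $G$ has components in $\cF^\nu$. The equation $Af'+Bz+R'(f',z)=0$ is therefore equivalent to
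\begin{equation}\label{e7}
f'=-G\bigl(Bz+R'(f',z)\bigr).
\end{equation}
If $f'$ is changed by an element of $(\cF^\mu)^\rho$, with $\mu\geq\nu$, then by (\ref{e6}) the right hand side changes by an element with components in $\cF^{\mu+\nu-2e}=\cF^{\mu+1}$. Hence (\ref{e7}) has exactly one solution. \eop

\head{Definition.} We denote this $f$ by $f(z)$, and we write
$$E(z)=\bigl(\varphi_{f(z)}(r_j)\bigr)_{\rho<j\leq m}$$
for the values of the remaining relators.

\vspace{3mm}
By uniqueness, $f(z)$ and $E(z)$ are natural with respect to homomorphisms $M\to M'$. Note also that $f(0)=0$ and $E(0)=0$.

\begin{lem}\label{l22}
If $M$ is nilpotent and each $f_i$ lies in $\cP\otimes M$, then $\varphi_f(F)$ is nilpotent.
\end{lem}

\pf Suppose each $f_i\in\cP_d\otimes M$. Consider a bracket of length $l$ in the elements $\bar x_i$ and $f_i$, with $j$ entries among the $f_i$. If $j=0$ it lies in $\q^l$. If $j\geq1$, then by (c) it lies in $\cP_{jd-(l-j)}\otimes M^j$. In either case it vanishes once $l$ exceeds a bound independent of $j$. \eop

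\section{The remaining relators}

The purpose of this section is to prove that $E$ vanishes identically.

\begin{Theorem}\label{t1}
Let $\q$ be a non-zero stable quotient of $L$, and suppose (\ref{e3}) holds. For every Lie algebra $M$ and all $z_{\rho+1},\dots,z_n\in t^NM[[t,y]]$ there is a homomorphism
$$\varphi:L\to\q\ltimes M[[t,y]]$$
that lifts $L\to\q$ and satisfies $\varphi(x_i)=\bar x_i+z_i$ for $\rho<i\leq n$.
\end{Theorem}

Stability gives information only at polynomial solutions, since these are the ones known to produce nilpotent quotients of $L$. To pass from them to all data we use the fact that the derivative of $E$ depends rationally on the exponent of $t$.

\subsection{Rational operators}

Write $\cD(\lambda)=\cD\otimes_k k(\lambda)$. This is a central localization of $\cD[\lambda]$, and so it is a domain.

\head{Definition.} Let $j_0\geq-N$. A linear map $\Phi:t^N\cO\to\cO$ is \emph{rational, of gain $\geq j_0$,} if there are elements $P_j\in\cD(\lambda)$, $j\geq j_0$, with no poles at integers $\geq N$, such that
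$$\Phi\Bigl(\sum_{l\geq N}t^lg_l\Bigr)=\sum_{l\geq N}\ \sum_{j\geq j_0}t^{l+j}\,P_j(l)\,g_l,\qquad g_l\in k[[y]] .$$
A matrix of linear maps is rational if its entries are.

\begin{lem}\label{l31}
Suppose $\Phi$ is rational, of gain $\geq j_0$.
\begin{enumerate}
\item[(i)] If $T$ is a differential operator of gain $\geq j_1$, and $j_0+j_1\geq-N$, then $T\Phi$ is rational, of gain $\geq j_0+j_1$.
\item[(ii)] $\alpha^{-1}\Phi$ is rational, of gain $\geq j_0$.
\item[(iii)] The sum of a series of rational maps whose gains tend to infinity is rational.
\end{enumerate}
\end{lem}

\pf By (\ref{e4}) the coefficients of $T\Phi$ are the finite sums $\sum_iT_i(\lambda+j-i)P_{j-i}(\lambda)$. This gives (i), and (iii) is clear.

For (ii) let $d$ be the degree of $\alpha$. Set $Q_j=0$ for $j<j_0+d$, and define $Q_j$ for $j\geq j_0+d$ recursively by
$$\alpha_{-d}(\lambda+j)\,Q_j=P_{j-d}-\sum_{i>-d}\alpha_i(\lambda+j-d-i)\,Q_{j-d-i}.$$
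If $l\geq N$ then $l+j\geq d$, and so by (\ref{e5}) $\alpha_{-d}(l+j)$ is invertible. Hence the $Q_j$ have no poles at integers $\geq N$. They define a rational map $\Psi$ with values in $t^d\cO$, and $\alpha\Psi=\Phi$. Thus $\Psi=\alpha^{-1}\Phi$. \eop

\begin{lem}\label{l32}
Let $\Phi$ be a rational matrix with $q$ columns. Let $T$ be a triangular $q\times q$ matrix of differential operators whose diagonal entries are non-zero. Suppose $N'$ is an integer such that, for every $p\in(t^{N'}\cP)^q$,
$$Tp\in(t^N\cO)^q\qquad\mbox{and}\qquad\Phi(Tp)=0 .$$
Then $\Phi=0$.
\end{lem}

\pf It is enough to treat one row of $\Phi$. Suppose first that $q=1$ and that $\Phi\neq0$. Let $P_j$ and $T_i$ be the first non-zero coefficients of $\Phi$ and of $T$. For large $l$, the coefficient of $t^{l+i+j}$ in $\Phi T(t^lg)$ is
$$P_j(l+i)\,T_i(l)\,g .$$
Since $\cD(\lambda)$ is a domain, $P_j(\lambda+i)T_i(\lambda)\neq0$. Its value at a sufficiently large integer $l$ is therefore a non-zero differential operator, and such an operator does not annihilate every monomial $g$ in $y$. This contradicts the hypothesis.

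In general we may suppose that $T$ is upper triangular. Taking $p$ with a single non-zero component, in positions $1,2,\dots,q$ in turn, shows successively that each entry of $\Phi$ vanishes. \eop

If $M$ is finite dimensional, a basis of $M$ identifies $M[[t,y]]=\cO\otimes M$ with a finite direct sum of copies of $\cO$.

\begin{Prop}\label{p31}
Let $z$ be a datum in a finite dimensional Lie algebra $M$. There is a rational matrix $\Phi$ such that, for every datum $w$ in $M$, the datum $z+\epsilon w$ in $M[\epsilon]$ satisfies
$$E(z+\epsilon w)=E(z)+\epsilon\,\Phi(w).$$
\end{Prop}

\pf Put $f=f(z)$. By naturality, $f(z+\epsilon w)=f+\epsilon v$ with $v=(v',w)$. Write
$$R(f+\epsilon v)=R(f)+\epsilon\,Sv,\qquad S=\begin{pmatrix}S_1&S_2\\S_3&S_4\end{pmatrix},$$
with blocks as in (\ref{e3}). Here $S$ is a matrix of differential operators that depends only on $f$. Each term of $Sv$ is a bracket (\ref{e6}) with at least one entry taken from $f$, and $f$ has components in $\cF^\nu$. Thus $S$ has gain $\geq\nu-e=e+1$.

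The coefficient of $\epsilon$ in (\ref{e7}) reads $v'=-G\bigl((B+S_2)w+S_1v'\bigr)$, and so
$$v'=-\sum_{l\geq0}(-GS_1)^l\,G\,(B+S_2)\,w .$$
By Lemma \ref{l31} the $l$-th term is a rational function of $w$, of gain $\geq l-2e$. Hence $w\mapsto v'$ is rational, of gain $\geq-2e$. Finally,
$$\Phi(w)=(A'+S_3)v'+(B'+S_4)w$$
is rational, of gain $\geq-3e$. \eop

\subsection{Proof of Theorem \ref{t1}}

We have to show that $E(z)=0$ for every datum $z$. Call a datum $z$ in a finite dimensional nilpotent Lie algebra $M$ \emph{good} if $E(z)=0$ and $f(z)$ has components in $\cP\otimes M$. The zero datum is good. The proof is in three Steps.

\step{Step One. Suppose $z$ is a good datum in $M$. Then there are an integer $N'$ and a triangular matrix $T$ of differential operators, with non-zero diagonal entries, such that $z+\epsilon\,Tp$ is a good datum in $M[\epsilon]$ for every $p\in(t^{N'}\cP\otimes M)^{n-\rho}$.}

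Put $f=f(z)$ and $\p=\varphi_f(F)$. Since $z$ is good, $\varphi_f$ annihilates all the relators, and by Lemma \ref{l22} $\p$ is nilpotent. Thus $\p$ is a nilpotent quotient of $L$ that dominates $\q$. Let $C$ and $u$ be as in Proposition \ref{p12}.

The adjoint action makes $\cO\otimes M$ a $\p$-module, in which $\xi+g\in\p$ acts as $\xi+\ad g$. This action is by differential operators, and it preserves $\cP\otimes M$. Choose a basis of $M$ compatible with its lower central series. Then $\ad g$ is strictly triangular, and so $u$ acts by a triangular matrix whose diagonal entries all equal $\pi(u)$. By (b) these are non-zero operators. Let $T$ be the action of $u$ on $(\cO\otimes M)^{n-\rho}$.

If $N'$ is large and $p\in(t^{N'}\cP\otimes M)^{n-\rho}$, then
$$v=(Cp,\,Tp)$$
has components in $t^N\cP\otimes M$. Now $\varphi_{f+\epsilon v}=\varphi_f+\epsilon\delta$, where $\delta:F\to\cO\otimes M$ is the derivation with $\delta x_i=v_i$. By (\ref{e1}) and Proposition \ref{p12}, the elements $\delta r_j$ form the column $Jv=0$. Hence $\varphi_{f+\epsilon v}$ annihilates every relator. By uniqueness $f+\epsilon v=f(z+\epsilon Tp)$, and so this datum is good.

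\step{Step Two. Suppose $z$ is a good datum in $M$, and $w_1,\dots,w_d$ are arbitrary data in $M$. Then in $M\otimes k[\epsilon_1,\dots,\epsilon_d]/(\epsilon_1^2,\dots,\epsilon_d^2)$ we have
$$E(z+\epsilon_1w_1+\dots+\epsilon_dw_d)=0 .$$}

We use induction on $d$, simultaneously for all $M$ and $z$. The case $d=0$ is part of the definition of a good datum.

Let $d\geq1$ and fix $w_2,\dots,w_d$. Then $z_0=z+\sum_{i\geq2}\epsilon_iw_i$ is a datum in the finite dimensional Lie algebra $M\otimes k[\epsilon_2,\dots,\epsilon_d]/(\epsilon_2^2,\dots,\epsilon_d^2)$, and by induction $E(z_0)=0$. Thus Proposition \ref{p31} provides a rational matrix $\Phi$ with
$$E(z_0+\epsilon_1w_1)=\epsilon_1\,\Phi(w_1)$$
for all data $w_1$ in $M$.

Let $T$ and $N'$ be as in Step One, and let $p\in(t^{N'}\cP\otimes M)^{n-\rho}$. Then $z+\epsilon_1Tp$ is a good datum in $M[\epsilon_1]$, which is finite dimensional and nilpotent. The induction hypothesis, applied to this datum and to $w_2,\dots,w_d$, gives $\Phi(Tp)=0$. Now Lemma \ref{l32} implies that $\Phi(w_1)=0$ for every datum $w_1$ in $M$.

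\step{Step Three. Completion of the proof.}

Suppose first that $M$ is finite dimensional and that $M^{d+1}=0$. Let $w$ be a datum in $M$ and let $\sigma$ be an indeterminate. Then $\sigma w$ is a datum in the subalgebra $\bigoplus_{j=1}^d\sigma^jM^j$ of $M\otimes k[\sigma]$. Hence
$$E(\sigma w)=\sum_{j=1}^d\sigma^jE_j,$$
where the $E_j$ have coefficients in $M$. Substitute $\sigma=\epsilon_1+\dots+\epsilon_d$. By Step Two, applied to the zero datum, the result is zero. In characteristic zero the first $d$ powers of $\epsilon_1+\dots+\epsilon_d$ are linearly independent, and so each $E_j=0$. Substituting $\sigma=1$ gives $E(w)=0$.

Next, each non-zero element of a free Lie algebra survives in some finite dimensional nilpotent quotient. By naturality, $E$ therefore vanishes on all data in free Lie algebras. Finally, an arbitrary datum is the image of a datum in the free Lie algebra on its coefficients. Thus $E(z)=0$ in general, and $\varphi_{f(z)}$ induces the required homomorphism $\varphi$. \eop

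\section{Largeness and SQ-universality}

\emph{In this section we assume that $\kappa(L)\geq2$. This is the case whenever $n-m\geq2$.}

\vspace{2mm}
By the Remarks in \S1.2, $L/L^c$ is stable and non-zero for all large $c$. Let $\q$ be any non-zero stable quotient, with a numbering that satisfies (\ref{e3}). Since $\rho\leq n-2$, the images of both $x_{n-1}$ and $x_n$ may be prescribed in Theorem \ref{t1}. Thus each series $Z\in t^NM[[t]]$ gives a homomorphism
$$\varphi_Z:L\to\q\ltimes M[[t,y]],\qquad \varphi_Z(x_{n-1})=\bar x_{n-1}+Z,\quad\varphi_Z(x_n)=\bar x_n,$$
in which any other $z_i$ are taken to be zero. Write
$$x_{(l)}=(\ad x_n)^l\,x_{n-1}\in L .$$
Now $\bar x_n$ acts as $\partial/\partial t$, and $\q^N=0$. It follows that
\begin{equation}\label{e8}
\varphi_Z(x_{(l)})=\frac{d^{\,l}Z}{dt^l},\qquad l\geq N .
\end{equation}

\begin{Theorem}\label{t2}
Let $L$ be a finitely presented Lie algebra over a field of characteristic zero, with $\kappa(L)\geq2$. Let $K$ be the kernel of $L\to\q$, where $\q$ is a non-zero stable quotient. Then the elements $x_{(l)}$, $l\geq N$, freely generate a free subalgebra of $K$, and this subalgebra is a retract of $K$.

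In particular $L$ is large, and for all sufficiently large $c$ the ideal $L^c$ maps onto a free Lie algebra of countably infinite rank.
\end{Theorem}

\pf Let $M$ be the free Lie algebra on elements $a_l$, $l\geq N$, and put $Z=\sum_{l\geq N}a_l\,t^l/l!$. Then $\varphi_Z$ maps $K$ into $M[[t,y]]$. Composing with evaluation at the origin gives a homomorphism $\psi:K\to M$. The elements $x_{(l)}$, $l\geq N$, lie in $K$, and $\psi(x_{(l)})=a_l$ by (\ref{e8}). Thus the homomorphism $M\to K$ given by $a_l\mapsto x_{(l)}$ is a right inverse of $\psi$. \eop

\head{Corollary.} Over a field of characteristic zero, every Lie algebra with $n$ generators and at most $n-2$ relators is large. In particular this holds for every one-relator Lie algebra on at least three generators.

\vspace{3mm}
For groups, SQ-universality is deduced from largeness by an argument that uses the finiteness of the index. Here we obtain it from a second choice of $Z$.

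\begin{Theorem}\label{t3}
A finitely presented Lie algebra $L$ over a field of characteristic zero, with $\kappa(L)\geq2$, is SQ-universal.
\end{Theorem}

\pf By a theorem of Shirshov \cite{Sh}, every Lie algebra of at most countable dimension embeds in a Lie algebra with two generators. It is therefore sufficient to consider a Lie algebra $H$ generated by elements $b\neq0$ and $b'$.

Left multiplication embeds $H$ in the Lie algebra $M$ of all linear endomorphisms of $UH$. Moreover $UH$ is a free left $k[b]$-module, say with basis $\{\omega_i\}$. Define $a\in M$ by
$$a(\omega_i)=0\qquad\mbox{and}\qquad a(b^{j+1}\omega_i)=b\,a(b^j\omega_i)+b'\,b^j\omega_i,\quad j\geq0 .$$
Then $[a,b]=b'$. Now put
\begin{equation}\label{e9}
Z=a\,\frac{t^N}{N!}+b\,\frac{t^{N+1}}{(N+1)!}\,.
\end{equation}
By (\ref{e8}), $\varphi_Z(L)$ contains $a+tb$ and $b$, and hence also $[a+tb,b]=b'$. The constant series $b$ and $b'$ generate a copy of $H$ in this quotient of $L$. \eop

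\section{Adding an Engel relator}

\begin{Theorem}\label{t4}
Let $L$ be a finitely presented Lie algebra over a field of characteristic zero, with $\kappa(L)\geq2$, and let $g,h\in L$. Denote by $L(l)$ the quotient of $L$ by the ideal generated by $(\ad g)^lh$. Then $L(l)$ is large and SQ-universal for all sufficiently large $l$.
\end{Theorem}

\pf Since $\kappa(L)$ does not depend on the presentation, we may adjoin two generators and two relators and suppose that $x_{n-1}=h$ and $x_n=g$. The Fox matrix $J(l)$ of $L(l)$ is obtained from $J$ by adding one row, and the first $n-2$ entries of that row are zero. Every nilpotent quotient of $L(l)$ is a nilpotent quotient of $L$.

Suppose first that $g\in L^c$ for all $c$, and let $l\geq2$. Then the new relator $[g,(\ad g)^{l-1}h]$ is a bracket of two elements that vanish in every nilpotent quotient. By (\ref{e1}) the new row is zero over every such quotient. Hence $\kappa(L(l))\geq\kappa(L)$, and Theorems \ref{t2} and \ref{t3} apply to $L(l)$.

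Otherwise, let $J_0$ be the matrix formed by the first $n-2$ columns of $J$, and let $\rho_0\leq\rho$ be its maximal rank over the nilpotent quotients of $L$. Choose $c$ so large that $\q=L/L^c$ is stable, $\rk_\q J_0=\rho_0$, and $g$ has non-zero image in $\q$. There are two cases.

\step{Case One. $\rho_0=\rho$.}

Here (\ref{e3}) can be arranged by renumbering only the relators and the first $n-2$ generators. Thus the homomorphisms $\varphi_Z$ of \S4 are defined with $x_{n-1}=h$ and $x_n=g$. If $Z$ has the form (\ref{e9}), for any elements $a,b$ of any Lie algebra $M$, then by (\ref{e8}) $\varphi_Z$ factors through $L(l)$ for $l\geq N+2$.

Take $M$ to be free on $a$ and $b$. Evaluation at the origin sends $\varphi_Z(x_{(N)})$ to $a$ and $\varphi_Z(x_{(N+1)})$ to $b$. So the kernel of $L(l)\to\q$ maps onto $M$, and $L(l)$ is large. Taking $M$, $a$ and $b$ as in the proof of Theorem \ref{t3} shows that $L(l)$ is SQ-universal.

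\step{Case Two. $\rho_0<\rho$.}

Let $l\geq c$, so that $\q$ is a quotient of $L(l)$. Choose a stable quotient $\p$ of $L(l)$ that dominates $\q$. Then $g$ is non-zero in $\p$, and so by (\ref{e2}) the last column of $J(l)$ lies in the right $D_\p$-span of the others. The first $n-2$ columns have rank at most $\rho_0$. Therefore
$$\rk_\p J(l)\leq\rho_0+1\leq\rho .$$
Thus $\kappa(L(l))\geq\kappa(L)\geq2$, and again Theorems \ref{t2} and \ref{t3} apply. \eop

\head{Example 1.} The abelian Lie algebra $\langle x_1,x_2\mid[x_1,x_2]\rangle$ has $n-m=1$, and is neither large nor SQ-universal. Thus the bound $n-m\geq2$ cannot be lowered.

\head{Example 2.} Suppose $n-m\geq2$, and that $J$ has rank $m$ over a one dimensional quotient $\q$ of $L$. Then $\q$ is stable. In this case Theorem \ref{t2} provides an ideal of codimension one that maps onto a free Lie algebra of infinite rank.

\head{Example 3.} Stability cannot be omitted in Theorem \ref{t2}. Let
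$$L=\langle x_1,x_2\mid[x_1,[x_2,x_1]]\rangle,$$
and let $\q$ be the one dimensional quotient in which $\bar x_1=0$. The relator is a bracket of two elements of the kernel, $K$. Hence $J=0$ over $\q$, and $n-\rk_\q J=2$. Nevertheless $K$ has no non-abelian free quotient.

In fact, $K$ is generated by the elements $x_{(l)}=(\ad x_2)^lx_1$, $l\geq0$. Let $\psi$ be a homomorphism from $K$ to a free Lie algebra, and write
$$Z=\sum_l\psi(x_{(l)})\,t^l/l!=\sum_l b_l\,t^l .$$
Applying the powers of $\ad x_2$ to the relator gives $[Z,dZ/dt]=0$. Suppose $b_i$ is the first non-zero coefficient, and that $b_j$ is the first coefficient that is not a multiple of $b_i$. Then the coefficient of $t^{i+j-1}$ in $[Z,dZ/dt]$ is $(j-i)[b_i,b_j]$. This is non-zero, because linearly independent elements of a free Lie algebra do not commute. It follows that $\dim\psi(K)\leq1$.

For finitely presented groups, by contrast, the analogous rank condition over a single infinite cyclic quotient already implies largeness \cite{Ho}.

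\end{document}
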